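\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\relint}{relint}
\newcommand\RR{\mathbb{R}}
\newcommand\ee{\mathbf{e}}
\newcommand\ground{\mathsf{E}}
\newcommand\rows{\mathsf{R}}
\newcommand\aug{\widetilde{\mathsf{E}}}
\newcommand\Tcal{\mathcal{T}}
\newcommand\Ucal{\mathcal{U}}
\newcommand\Mcal{\mathcal{M}}

\title{Patchworking Oriented Matroids by Edge Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
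\subjclass[2020]{52C40; 05E45, 14T15, 57Q99}

\begin{document}

\begin{abstract}
Celaya, Loho and Yuen showed that patchworking a fine mixed subdivision of a dilated simplex, coherent or not, produces a pseudosphere arrangement, and they identified its oriented matroid.
We give a short proof of their theorem.
An elementary exchange lemma for the forests in a triangulation of a product of two simplices lets us assemble the pieces of the arrangement from balls, and one determinant identifies the oriented matroid.
The proof does without tropical oriented matroids, quotients of posets and of cell complexes, the Borsuk--Ulam Theorem, and the Topological Representation Theorem.
\end{abstract}

\maketitle

\section{Introduction}

An oriented matroid records the sign patterns of a real hyperplane arrangement, or of something that behaves like one.
The \emph{Topological Representation Theorem} of Folkman and Lawrence \cite{FL} makes this precise: oriented matroids are the combinatorial types of arrangements of \emph{pseudospheres}.

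In \cite{CLY1}, Celaya, Loho and Yuen attached a uniform oriented matroid to any triangulation of $\triangle_{d-1}\times\triangle_{n-1}$ together with a $d\times n$ sign matrix.
It need not be realizable when the triangulation is not regular.
In \cite{CLY2}, they found its pseudospheres inside the corresponding fine mixed subdivision of $n\triangle_{d-1}$, reflected into all orthants.
Their construction follows Viro's patchworking \cite{Viro}, in the form given by Sturmfels for complete intersections \cite{Sturmfels}.
The result is the following; the precise statement is Theorem~\ref{thm:main}.

\begin{maintheorem}[Celaya--Loho--Yuen]\label{thm:intro}
For every fine mixed subdivision of $n\triangle_{d-1}$ and every sign matrix, the $n$ patchworked hypersurfaces and the $d$ coordinate hypersurfaces form a pseudosphere arrangement, which represents the oriented matroid of \cite{CLY1}.
\end{maintheorem}

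The proof in \cite{CLY2} merges the cells of a complex step by step.
It describes the steps as homogeneous poset quotients, proves that the intermediate posets are graded and give lattices, and develops a criterion for a merged complex to be regular.
It also draws on the elimination theorem of Oh and Yoo \cite{OY}, the covectors constructed in \cite{CLY1}, the Borsuk--Ulam Theorem, and the Topological Representation Theorem.

We give a proof that uses none of these.
We keep the complex fixed and check the axioms of a pseudosphere arrangement directly.
Every subcomplex that we need consists of the cells whose labels meet some prescribed sets, so its dimension and its boundary can be read off by counting labels.
The triangulation enters through an exchange lemma, which we prove by perturbing a matrix.
From topology we take only that dual cells are balls, and the two standard rules for gluing a pair of balls.
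The statement of Theorem~\ref{thm:intro} presupposes that the sign map of \cite{CLY1} is a chirotope; Remark~\ref{rem:chirotope} shows that this too follows from our lemmas.

Several ideas below are due to others.
Splitting a set of labels in two and gluing the two resulting balls along a third is the step that underlies the elementary quotients of \cite{CLY2}.
It appears earlier in Horn's constructibility argument for tropical pseudohyperplanes \cite{Horn}, and the method goes back to Edmonds and Mandel \cite{Mandel}.
The statement of our exchange lemma follows from the strong paths that Oh and Yoo construct, using total unimodularity and a double induction, to verify the elimination axiom of Ardila and Develin \cite{AD}; see \cite{JYYZ} for general root polytopes.
Our direct proof of it ends with a search for an alternating cycle, in the manner of Postnikov \cite[Section~12]{Postnikov}.
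Reading the chirotope from a matrix supported on a forest is an idea of \cite{CLY1}.

We also mention two related lines of work.
Rau, Renaudineau and Shaw \cite{RRS} identify orientations of a matroid with real phase structures on its fan.
Olarte, Rinc\'on and Smith \cite{ORS} determine the topology of the real tropical linear space of any oriented valuated matroid.
The subdivisions in their setting come from a valuation, whereas those in Theorem~\ref{thm:intro} may be non-regular.

Section~\ref{sec:background} lists the facts that we quote, and Section~\ref{sec:patchwork} gives the construction and the theorem.
The two ingredients, \emph{edge exchange} and \emph{block systems}, occupy Sections~\ref{sec:exchange} and~\ref{sec:blocks}.
Section~\ref{sec:proof} completes the proof.

\section{Background}\label{sec:background}

Let $\rows=\{1,\dots,d\}$ and let $\ground$ be a set of size $n\geq d$.
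Put $\aug=\{\tilde\imath: i\in\rows\}\sqcup\ground$, where $\tilde\imath$ is a copy of $i$.
We identify the signs $+,-,0$ with $1,-1,0$, and we order sign vectors componentwise by $0<+$ and $0<-$.
We write $F+g$ and $F-g$ for adding and removing one element.

\subsection{Oriented Matroids}

Our reference is \cite{BLSWZ}.
Let $\chi$ be the chirotope of a uniform oriented matroid of rank $d$.
We use two properties of its covectors.

\begin{itemize}
\item[(O1)] The non-zero covectors are the sign vectors that are greater than or equal to one of the \emph{cocircuits} $\pm\chi(Z,\cdot)$, where $Z$ is an ordered set of $d-1$ elements.
\item[(O2)] If $Y,Y'$ are covectors with $Y_e=+$ and $Y'_e=-$, then some covector vanishes at $e$ and agrees with $Y$ and $Y'$ wherever these two agree.
\end{itemize}

Property (O2) is part of the elimination axiom.
For (O1), recall that the cocircuits are the minimal non-zero covectors.
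As $Z$ is independent, each sign pattern on $Z$ extends to a covector, so composition yields every sign vector above $\pm\chi(Z,\cdot)$.

The next definition is \cite[Definition~5.1.3]{BLSWZ} in the piecewise linear (PL) category.
The empty set counts as a sphere.

\begin{definition}\label{def:arrangement}
Suppose that a PL $k$-sphere $\Sigma$ is the union of two PL $k$-balls whose intersection is the boundary of each.
This intersection is called a \emph{pseudosphere} in $\Sigma$, and the balls are its \emph{sides}.
A finite family of pseudospheres $\Sigma_e$ with sides $\Sigma_e^+,\Sigma_e^-$ is a \emph{pseudosphere arrangement} if:
\begin{itemize}
\item[(A1)] Each intersection $\Sigma_Z:=\bigcap_{e\in Z}\Sigma_e$ is a PL sphere.
\item[(A2)] If $\Sigma_Z\not\subseteq\Sigma_e$, then $\Sigma_{Z+e}$ is a pseudosphere in $\Sigma_Z$ with sides $\Sigma_Z\cap\Sigma_e^{\pm}$.
\item[(A3)] Each intersection of sides is a PL sphere or a PL ball.
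\end{itemize}
The \emph{sign vector} of a point has $e$-th entry $0$ if the point lies on $\Sigma_e$, and the sign of its side otherwise.
The arrangement \emph{represents} an oriented matroid if the sign vectors of the points of $\Sigma$ are exactly the non-zero covectors.
\end{definition}

\subsection{Triangulations of $\triangle_{d-1}\times\triangle_{n-1}$ and Their Oriented Matroids}

Fix a triangulation of $\triangle_{d-1}\times\triangle_{n-1}$ without new vertices.
We regard the vertex $(\ee_i,\ee_j)$ as the edge $(i,j)$ of the complete bipartite graph on $\rows\sqcup\ground$, so that each simplex becomes a forest.
Let $\Tcal$ be the set of these forests, for simplices of \emph{all} dimensions; it is closed under taking subsets.
The \emph{margins} of an $\rows\times\ground$ matrix are its row sums and column sums.
Existence and uniqueness of barycentric coordinates in the triangulation amount to the following.

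\begin{itemize}
\item[(T)] If $a\in\RR_{\geq0}^{\rows}$ and $b\in\RR_{\geq0}^{\ground}$ have the same sum, then exactly one non-negative matrix with margins $(a,b)$ has its support in $\Tcal$.
\end{itemize}

For $F\in\Tcal$ and $j\in\ground$, let $F_j=\{i:(i,j)\in F\}$.
By the Cayley trick \cite{Santos}, the polytopes
\[
\sigma_F=\sum_{j\in\ground}\conv\{\ee_i:i\in F_j\},\qquad F\in\Tcal\text{ with all }F_j\neq\emptyset,
\]
are the cells of a fine mixed subdivision of $n\triangle_{d-1}$, each listed once, and every fine mixed subdivision arises in this way.
The cell $\sigma_F$ is affinely the product of its summands.

Fix $A\in\{+,-\}^{\rows\times\ground}$, and let $\widetilde A=(I_d\mid A)$, with columns indexed by $\aug$.
Put $\widetilde F=F\cup\{(i,\tilde\imath):i\in\rows\}$.
For each $d$-subset $B\subseteq\aug$, exactly one perfect matching $M_B$ between $\rows$ and $B$ lies in some $\widetilde F$ with $F\in\Tcal$.
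This is (T) for margins with entries $0$ and $1$, since a doubly stochastic matrix supported on a forest is a permutation matrix.
The $M_B$ form the \emph{pointed polyhedral matching field} of $\Tcal$.
For ordered $B$, let
\[
\chi(B)=\sign(M_B)\prod_{(i,e)\in M_B}\widetilde A_{i,e}
\]
be the term of $M_B$ in the minor of $\widetilde A$ on the columns $B$, and let $\chi$ vanish on tuples with a repeated entry.
By \cite{CLY1}, or by Remark~\ref{rem:chirotope}, $\chi$ is the chirotope of a uniform oriented matroid $\widetilde\Mcal$ on $\aug$.
Its restriction to $\ground$ is denoted by $\Mcal$.

\subsection{PL Balls and Dual Cells}

Consider a polyhedral subdivision of the boundary of a $d$-polytope.
The simplices of its barycentric subdivision correspond to chains of cells.
The \emph{dual cell} $\sigma^\vee$ is the union of the simplices whose chains consist of cells containing $\sigma$.
Any other first derived subdivision gives the same dual cells up to a simplicial isomorphism.
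We quote three facts \cite[Theorem~4.7.21 and Proposition~4.7.26]{BLSWZ}.

\begin{itemize}
\item[(P1)] The dual cells form a regular cell complex on the same sphere, with inclusions reversed, and $\sigma^\vee$ is a PL ball of dimension $d-1-\dim\sigma$.
\item[(P2)] If two PL $k$-balls intersect in a PL $(k-1)$-ball contained in both boundaries, then their union is a PL $k$-ball.
\item[(P3)] If the intersection of two PL $k$-balls is the boundary of each, then their union is a PL $k$-sphere.
\end{itemize}

\section{The Patchworked Arrangement}\label{sec:patchwork}

\subsection{Construction and Statement}

We recall the construction of \cite[Section~3.2]{CLY2}.
Call a pair $(S,F)\in\{+,-,0\}^{\rows}\times\Tcal$ \emph{admissible} if $\emptyset\neq F_j\subseteq\supp S$ for all $j\in\ground$.
Let $\square_S$ be the face of the cube $\square_d=[-1,1]^d$ on which $x_i=S_i$ for $i\in\supp S$, and put
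\[
\sigma_{(S,F)}=\square_S+S\cdot\sigma_F,
\]
where $S$ acts by coordinatewise multiplication.
Let $\diamondsuit_d=\conv\{\pm\ee_i:i\in\rows\}$.

\begin{lemma}\label{lem:complex}
The polytopes $\sigma_{(S,F)}$, one for each admissible pair, are the cells of a subdivision of the boundary $\Sigma$ of $\square_d+n\diamondsuit_d$.
The cell $\sigma_{(S,F)}$ is affinely isomorphic to $\square_S\times\sigma_F$, and its faces are given by the admissible pairs $(S',F')$ with $S'\geq S$ and $F'\subseteq F$.
\end{lemma}

\begin{proof}
The summands $\square_S$ and $S\cdot\sigma_F$ vary in disjoint sets of coordinates, which gives the second sentence.
For $x\in\RR^d$, let $u$ be the nearest point of the cube and put $v_i=|x_i-u_i|$.
The sphere $\Sigma$ consists of the points at $\ell^1$-distance $n$ from the cube, so $x\in\Sigma$ if and only if $v\in n\triangle_{d-1}$.
Moreover, $x\in\relint\sigma_{(S,F)}$ if and only if $u\in\relint\square_S$ and $v\in\relint\sigma_F$.
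For $x\in\Sigma$, these conditions single out one pair $(S,F)$, which is admissible because $v_i>0$ forces $|u_i|=1$.
Hence the relative interiors partition $\Sigma$.
\end{proof}

This subdivision is the \emph{extended patchworking complex}.
Its dual complex $\Delta$ has the following subcomplexes, for $i\in\rows$ and $j\in\ground$:
\begin{align*}
\Delta_{\tilde\imath}&=\{\sigma_{(S,F)}^\vee: S_i=0\},\\
\Delta_j&=\{\sigma_{(S,F)}^\vee: \text{both signs occur among the }S_iA_{i,j}\text{ with }i\in F_j\}.
\end{align*}
Let $\Sigma_e=\lVert\Delta_e\rVert$ be the underlying space of $\Delta_e$.
Its sides are specified in \eqref{eq:sides} below.

\begin{theorem}[{\cite[Theorem~3.5]{CLY2}}]\label{thm:main}
The spaces $\Sigma_e$, $e\in\aug$, form a centrally symmetric pseudosphere arrangement in $\Sigma=\lVert\Delta\rVert$, and this arrangement represents $\widetilde\Mcal$.
\end{theorem}

Restricting all sign vectors to $\ground$ gives the version for $\Mcal$.

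\begin{corollary}
The subarrangement $(\Sigma_j:j\in\ground)$ represents $\Mcal$.
\end{corollary}

\subsection{Cells as Sets of Labels}

It helps to treat the two kinds of elements of $\aug$ alike.
A \emph{label} is a triple $(i,e,s)\in\rows\times\aug\times\{+,-\}$ with $\widetilde A_{i,e}\neq0$, and its \emph{sign} is $s\widetilde A_{i,e}$.
Let $V_e$ be the set of labels with middle entry $e$, divided according to sign into $V_e^+$ and $V_e^-$.
Note that $V_{\tilde\imath}^+$ and $V_{\tilde\imath}^-$ are singletons.
The \emph{type} of an admissible pair $(S,F)$ is the set of labels
\[
C=\{(i,\tilde\imath,s): S_i\in\{0,s\}\}\cup\{(i,j,S_i):(i,j)\in F\}.
\]
We identify the pair with its type and write $C^\vee$ for $\sigma_{(S,F)}^\vee$.
In this language, Lemma~\ref{lem:complex} and (P1) say:

\begin{itemize}
\item[(C1)] A subset of a type is a type if and only if it meets every $V_e$.
\item[(C2)] The cell $C^\vee$ is a PL ball of dimension $d-1+|\aug|-|C|$. Its faces are the duals of the types containing $C$.
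\end{itemize}

For a set $U$ of labels, let $N(U)$ be the union of the cells $C^\vee$ with $C\cap U\neq\emptyset$.
By (C2), these cells form a subcomplex.
We put
\begin{equation}\label{eq:sides}
\Sigma_e^{\pm}=N(V_e^{\pm}),\qquad\text{so that}\qquad \Sigma_e^+\cup\Sigma_e^-=\Sigma,\quad \Sigma_e^+\cap\Sigma_e^-=\Sigma_e.
\end{equation}
All interior points of $C^\vee$ have the same sign vector $\varphi(C)$.
Its $e$-th entry is $0$ if $C\cap V_e$ contains labels of both signs, and their common sign otherwise.

\subsection{Outline of the Proof of Theorem~\ref{thm:main}}

Within one orthant, the sets $N(\{v\})$ for $v\in V_j$ are the sectors of a tropical pseudohyperplane, and each side of $\Sigma_j$ is a union of sectors.
We study intersections of the sets $N(U)$.
Splitting one $U$ in two cuts such an intersection into two pieces, which meet in an intersection of the same kind.
By induction all three are balls, so the only question is whether two non-empty pieces really meet.
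Within an orthant, the exchange lemma shows that they do.
This suffices to identify the sign vectors, and then (O2) answers the same question across orthants.

\section{Edge Exchange}\label{sec:exchange}

\begin{lemma}\label{lem:exchange}
Let $F,G\in\Tcal$ be distinct, with $|F_j|=|G_j|$ for all $j\in\ground$.
Then $F+g\in\Tcal$ for some $g\in G\setminus F$.
\end{lemma}

\begin{proof}
Write $\mathbf 1_F$ for the indicator matrix of $F$, and let $w=\mathbf 1_F+\varepsilon\mathbf 1_{G\setminus F}$ with $\varepsilon>0$.
By (T), some non-negative matrix $y$ with support $H\in\Tcal$ has the same margins as $w$.
For each $K\in\Tcal$, the margins of the non-negative matrices supported in $K$ form a closed cone.
By uniqueness in (T), this cone contains the margins of $\mathbf 1_F$ only if $F\subseteq K$.
Thus $F\subseteq H$ when $\varepsilon$ is small, and it suffices to show that $H$ meets $G\setminus F$.

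Suppose not.
Then $u=y-w$ has zero margins and is negative on the non-empty set $G\setminus F$.
Draw an arc $i\to j$ if $u_{i,j}>0$, and an arc $j\to i$ if $u_{i,j}<0$ and $(i,j)\in G$.
There is at least one arc, and each node that is entered can be left:
\begin{itemize}
\item A row that is entered has a negative entry, hence also a positive one.
\item A column $j$ with $F_j\neq G_j$ contains an edge of $G\setminus F$, as $|F_j|=|G_j|$.
\item A column $j$ with $F_j=G_j$ that is entered has a positive entry, hence also a negative one. The latter lies in $\supp w=F\cup G$, and therefore in $G$.
\end{itemize}
So there is a directed cycle.
Its edges with $u>0$ lie in $H$, and those with $u<0$ lie in $G$.
They form two different matchings in $\Tcal$ on the same nodes, contrary to (T).
\end{proof}

\section{Block Systems}\label{sec:blocks}

\subsection{Boundaries and Gluing}

\begin{definition}
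A \emph{block system} is a family $\Ucal$ of disjoint non-empty sets of labels, called \emph{blocks}, such that each block lies in some $V_e$ and each $V_e$ contains a block.
A \emph{transversal} of $\Ucal$ is a type that consists of one label from each block.
We put
\[
D(\Ucal)=\bigcap_{U\in\Ucal}N(U),
\]
and call $\Ucal$ \emph{good} if $D(\Ucal)$ is empty or a PL ball.
\end{definition}

The cells of $D(\Ucal)$ are the duals of the types that meet all blocks.

\begin{lemma}\label{lem:boundary}
The maximal cells of $D(\Ucal)$ are the duals of the transversals, and they have dimension $k=d-1+|\aug|-|\Ucal|$.
If $D(\Ucal)$ is a ball, then a cell $C^\vee$ of $D(\Ucal)$ lies in its boundary if and only if $C$ has a label that belongs to no block.
\end{lemma}

\begin{proof}
By (C1), a type that meets all blocks contains a transversal, so the first claim follows from (C2).
The boundary of a $k$-ball is the union of the $(k-1)$-cells that lie in exactly one of its $k$-cells.
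A $(k-1)$-cell is dual to a type $T+v$, where $T$ is a transversal and $v\notin T$.
This type contains two transversals if $v$ belongs to a block, and only one otherwise.
Thus $C^\vee$ lies in the boundary if and only if $C$ contains some $T+v$ with $v$ in no block, which gives the second claim.
\end{proof}

\begin{lemma}\label{lem:glue}
Split a block $U\in\Ucal$ into two non-empty parts $U_1,U_2$.
Let $\Ucal_1$, $\Ucal_2$ and $\Ucal_{12}$ be obtained by replacing $U$ with $U_1$, with $U_2$, and with both parts, respectively.
Suppose that these three systems are good, and that $D(\Ucal_{12})\neq\emptyset$ if $D(\Ucal_1)$ and $D(\Ucal_2)$ are both non-empty.
Then $\Ucal$ is good.
\end{lemma}

\begin{proof}
We have $D(\Ucal)=D(\Ucal_1)\cup D(\Ucal_2)$ and $D(\Ucal_{12})=D(\Ucal_1)\cap D(\Ucal_2)$.
We may assume that $D(\Ucal_1)$ and $D(\Ucal_2)$ are non-empty.
By Lemma~\ref{lem:boundary}, they are balls of the same dimension $k$, and $D(\Ucal_{12})$ is a $(k-1)$-ball in the boundary of each.
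Now apply (P2).
\end{proof}

\subsection{Balls within an Orthant}

\begin{proposition}\label{prop:orthant}
If all blocks of $\Ucal$ that lie in the sets $V_{\tilde\imath}$, $i\in\rows$, are singletons, then $\Ucal$ is good.
\end{proposition}

\begin{proof}
We use induction on $\sum_{U\in\Ucal}(|U|-1)$.
If this sum is zero, there is at most one transversal, so $D(\Ucal)$ is empty or a single dual cell.
Otherwise, split a block as in Lemma~\ref{lem:glue}.
The three new systems are good by induction.

Suppose that $\Ucal_1$ and $\Ucal_2$ have transversals $C_1$ and $C_2$, and choose them with $|C_2\setminus C_1|$ minimal.
Both are transversals of $\Ucal$, so by the hypothesis they have the same labels in each $V_{\tilde\imath}$.
Thus $C_1=(S,F)$ and $C_2=(S,G)$ with the same $S$, and $F\neq G$.
Both $|F_j|$ and $|G_j|$ equal the number of blocks of $\Ucal$ in $V_j$.
Lemma~\ref{lem:exchange} gives $g\in G\setminus F$ with $F+g\in\Tcal$.
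The pair $(S,F+g)$ is admissible, and its type is $C_1+v$ for some $v\in C_2\setminus C_1$.

If $v\notin U_2$, then $v$ shares a block of $\Ucal_1$ with a label $v'\in C_1\setminus C_2$.
In that case $C_1+v-v'$ is a transversal of $\Ucal_1$ by (C1), contradicting minimality.
Hence $v\in U_2$, and $C_1+v$ is a transversal of $\Ucal_{12}$.
So Lemma~\ref{lem:glue} applies.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

For $X\in\{+,-,0,*\}^{\aug}$, let $\Ucal_X$ be the block system whose blocks in $V_e$ are as follows:
\[
\begin{array}{c|cccc}
X_e & + & - & 0 & *\\ \hline
\text{blocks} & V_e^+ & V_e^- & V_e^+,\,V_e^- & V_e
\end{array}
\]
Put $D_X=D(\Ucal_X)$.
The sets $D_X$ are precisely the intersections of sides, with $*$ meaning that no condition is imposed.
By passing to a transversal, we see that $D_X\neq\emptyset$ if and only if some $\varphi(C)$ agrees with $X$ away from the stars.
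If $X$ has no stars, then $\Ucal_X$ is good by Proposition~\ref{prop:orthant}.

\subsection{The Sign Vectors}

\begin{lemma}\label{lem:cocircuits}
Each $\varphi(C)$ has at most $d-1$ zeros.
For each $(d-1)$-subset $Z\subseteq\aug$, the vectors $\varphi(C)$ with zero set $Z$ are exactly $\chi(Z,\cdot)$ and $-\chi(Z,\cdot)$.
\end{lemma}

\begin{proof}
By (C2), we have $\sum_e(|C\cap V_e|-1)\leq d-1$, and a zero at $e$ requires two labels in $V_e$.
This proves the first claim.
Given $Z$, put $I=\{i\in\rows:\tilde\imath\notin Z\}$ and $J=Z\cap\ground$, so that $|I|=|J|+1$.

Let $C=(S,F)$ have zero set $Z$; then $\supp S=I$.
By the inequality above, $C\cap V_e$ consists of two labels of opposite signs for $e\in Z$, and of one label otherwise.
Hence $\varphi(C)=S^\top W$, where $W$ is $\widetilde A$ with the entries outside $\widetilde F$ set to zero.
The $2|J|$ edges of $F$ at $J$ form a forest on the $2|J|+1$ nodes $I\cup J$, hence a tree.
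A vector orthogonal to the columns $W_e$, $e\in Z$, vanishes outside $I$, and along this tree it is determined by any one of its entries in $I$.
So these $d-1$ columns are a basis of $S^\perp$, and there is a constant $c\neq0$ with
\[
\det(W_Z,W_e)=c\,S^\top W_e=c\,\varphi(C)_e\qquad\text{for all }e\in\aug.
\]
For $e\notin Z$ this determinant is non-zero.
Any non-zero term in its expansion comes from a perfect matching in $\widetilde F$, which can only be $M_{Z+e}$.
The determinant therefore equals $\chi(Z,e)$, and $\varphi(C)=\pm\chi(Z,\cdot)$.

It remains to find such a type.
Apply (T) with column sums $1$ on $J$ and $1/(n+1)$ on $\ground\setminus J$, and with row sums that are constant on $I$ and zero elsewhere.
The total is less than $|I|$, so all entries are less than $1$, and each column in $J$ has at least two non-zero entries.
The support therefore contains some $F\in\Tcal$ with $|F_j|=2$ for $j\in J$ and $|F_j|=1$ otherwise.
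As before, the edges at $J$ form a tree on $I\cup J$.
Along this tree, choose a sign vector $S$ with support $I$ such that the two products $S_iA_{i,j}$ at each $j\in J$ are opposite.
The types $(S,F)$ and $(-S,F)$ have opposite sign vectors with zero set $Z$.
\end{proof}

\begin{proposition}\label{prop:covectors}
The vectors $\varphi(C)$ are exactly the non-zero covectors of $\widetilde\Mcal$.
\end{proposition}

\begin{proof}
All cocircuits occur by Lemma~\ref{lem:cocircuits}.
If $X\geq\varphi(C)$, then removing the labels of the unwanted signs from $C$ leaves a type with sign vector $X$.
By (O1), all non-zero covectors occur.

Conversely, suppose that $X=\varphi(C)$ has fewer than $d-1$ zeros.
Then $D_X$ is a ball of positive dimension, so it has a boundary cell.
By Lemma~\ref{lem:boundary}, the sign vector of this cell is strictly below $X$.
Repeating this step, we find that every $\varphi(C)$ is greater than or equal to some $\varphi(C')$ with $d-1$ zeros.
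The latter is a cocircuit by Lemma~\ref{lem:cocircuits}, so $\varphi(C)$ is a non-zero covector by (O1).
\end{proof}

\subsection{Gluing across Orthants}

\begin{proposition}\label{prop:sides}
If $X\in\{+,-,0,*\}^{\aug}$ has an entry $+$ or $-$, then $\Ucal_X$ is good.
\end{proposition}

\begin{proof}
We use induction on the number of stars, starting from Proposition~\ref{prop:orthant}.
Let $X_e=*$, and split $V_e$ into $V_e^+$ and $V_e^-$.
The three systems of Lemma~\ref{lem:glue} arise by replacing this star with $+$, $-$ and $0$, so they are good.
Suppose that the first two have transversals.
Their sign vectors are covectors that are opposite at $e$ and agree with $X$ away from the stars.
By (O2), some covector vanishes at $e$ and agrees with $X$ away from the stars.
It is non-zero by the hypothesis on $X$, so it is of the form $\varphi(C)$ by Proposition~\ref{prop:covectors}.
Thus $C$ meets all blocks of the third system, and Lemma~\ref{lem:glue} applies.
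\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z\subseteq\aug$.
If $|Z|\geq d$, then $\Sigma_Z$ is empty by Lemma~\ref{lem:cocircuits}.
Otherwise, take any $e\notin Z$.
The two sets $\Sigma_Z\cap\Sigma_e^{\pm}$ are of the form $D_X$, where $X$ is $0$ on $Z$, $\pm$ at $e$, and $*$ elsewhere.
They are non-empty by Lemma~\ref{lem:cocircuits}, applied to a $(d-1)$-set that contains $Z$ and avoids $e$.
By Proposition~\ref{prop:sides} and Lemma~\ref{lem:boundary}, both are PL balls of dimension $d-1-|Z|$ with boundary $\Sigma_{Z+e}$.
Their intersection is $\Sigma_{Z+e}$ and their union is $\Sigma_Z$, which is thus a PL sphere by (P3).
This proves (A1) and (A2), and the case $Z=\emptyset$ shows that each $\Sigma_e$ is a pseudosphere in $\Sigma$.

An intersection of sides either equals some $\Sigma_Z$ or is covered by Proposition~\ref{prop:sides}, which gives (A3).
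The map $x\mapsto-x$ sends $\sigma^\vee_{(S,F)}$ to $\sigma^\vee_{(-S,F)}$, so it exchanges $\Sigma_e^+$ and $\Sigma_e^-$ for every $e$.
Finally, the arrangement represents $\widetilde\Mcal$ by Proposition~\ref{prop:covectors}.
\end{proof}

\begin{remark}\label{rem:chirotope}
No proof before that of Proposition~\ref{prop:covectors} uses that $\chi$ is a chirotope, and this result of \cite{CLY1} can be recovered as follows.
An alternating sign map that is non-zero on all $d$-subsets is a chirotope if it satisfies the three-term Grassmann--Pl\"ucker relations \cite[Theorem~3.6.2]{BLSWZ}.
It therefore suffices to show, for each ordered $(d-2)$-set $Z$, that $\chi(Z,\cdot,\cdot)$ is realized by vectors in the plane.

By Proposition~\ref{prop:orthant} and Lemmas~\ref{lem:boundary} and~\ref{lem:cocircuits}, $\Sigma_Z$ is a graph.
Its edges are the non-empty $D_X$ for sign vectors $X$ with zero set $Z$.
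For each $e\notin Z$ it has two antipodal vertices, with sign vectors $\pm\chi(Z,e,\cdot)$.
Each of them lies on exactly two edges, whose sign vectors differ only at $e$.
So the components are cycles.
Every sign changes an even number of times around a cycle, so a cycle through a vertex also passes through its antipode.
Then all signs outside $Z$ change along this cycle, and it contains every vertex.

Hence $\Sigma_Z$ is one cycle, and on a path from an edge to its antipode each sign outside $Z$ changes exactly once.
Choose vectors $p_e\in\RR^2$, $e\notin Z$, on which a linear functional, rotating through half a turn, runs through the same sequence of sign vectors.
When the functional vanishes on $p_e$, it is a multiple of $\det(p_e,\cdot)$.
Thus $\chi(Z,e,f)=c_e\sign\det(p_e,p_f)$ for some signs $c_e$.
Since $\chi$ is alternating, all $c_e$ are equal, and after a reflection of the plane they equal $1$.
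\end{remark}

\end{document}
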